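# Jordan-Wigner transformations of optimal weight on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a unitary mapping from fermions on a 2D torus to qubits that has bounded Pauli weight and no gauge conditions. Going beyond O'Brien, Lootens and Verstraete [1], a single unitary serves every boundary condition and both charge sectors, with weight at most 12 and fewer than 1.5 qubits per mode. We then determine the optimal weight for any number of ancillas in every dimension $d\ge2$. For $N$ modes and $m$ ancillas it is $\Theta(\log r/\log\log r)$, where $r=N/(m+1)$. The upper bound improves on the logarithmic weight of earlier mappings, even without ancillas. The lower bound holds for all Pauli mappings, with or without gauge conditions.

## I. Introduction

Fermionic operators on distant sites anticommute, whereas operators on distinct qubits commute. The Jordan-Wigner transformation [2] supplies the missing signs with strings that follow an ordering of the modes. These strings cancel in nearest-neighbour terms on a chain, but not in higher dimensions. The established remedy is to add qubits and restrict to a subspace defined by gauge conditions [3–6].

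Building on Ref. [7], O'Brien, Lootens and Verstraete [1] made such a mapping unitary on the 2D torus. It uses two qubits per mode and is local in the sense that hopping terms have Pauli weight at most 7. It imposes a gauge condition on every plaquette, and tracks the topological sectors with extra qubits and a defect. They observe that in 1D one transformation handles all sectors, and conjecture that their 2D gauge theory can be ungauged only by graded intertwiners.

Other work has lowered the qubit count (see Ref. [8] for a review). Bounded weight is possible with 1.5 or 1.25 qubits per mode [9,10]. The Hybrid+ mapping [11] uses one ancilla per $\ell\times\ell$ cell and has weight $O(\log\ell)$. All of these need gauge conditions. Without ancillas, the best known weight is $O(\log N)$ [3,12], and recent gains come from numerical optimization at finite size [13,14]. One can also change the encoding during a computation [15], but we consider fixed mappings. Guaita [16] proved that a gauge-free mapping cannot be geometrically local. This leaves open whether it can have bounded weight, and how the weight depends on the number of ancillas. We answer both questions.

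Consider $N=L^d$ modes on the torus $\mathbb Z_L^d$, with $L\ge3$ and Majorana operators $\gamma_x,\bar\gamma_x$. The even algebra has as *generators* the site operators $-i\gamma_x\bar\gamma_x=(-1)^{n_x}$ and the link operators $i\gamma_x\gamma_y$. A *Pauli mapping with $m$ ancillas* sends the generators to Pauli strings on $N+m$ qubits that represent the even algebra on a nonzero invariant subspace. It is *gauge-free* if this subspace is the whole space. Its *weight* is the largest number of qubits on which one of these strings acts. Our upper bounds also cover the other Majorana bilinears on a link, and hence all hopping and pairing terms.

**Theorem 1.** *Let $L$ be a power of two. For $d=2$ there is a gauge-free Pauli mapping with fewer than $N/2$ ancillas and weight at most 12. For every $d$ there is one with fewer than $2N$ ancillas and weight at most $6d+2$.*

**Theorem 2.** *Fix $d\ge2$ and let $r=N/(m+1)$. As $r\to\infty$, the least weight $w$ of a Pauli mapping with at most $m$ ancillas satisfies*
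$$
\Big(\frac1{\max\{5,2d\}}-o(1)\Big)\frac{\log r}{\log\log r}\le w\le(4+o(1))\frac{\log r}{\log\log r}.
$$
*A gauge-free mapping attains the upper bound, with 2 in place of 4 if $L$ is a power of two.*

With gauge conditions, the optimal order can be reached while keeping geometric locality.

**Theorem 3.** *Let $\ell$ be a power of two dividing $L$, with $L\ge3\ell$. There is a Pauli mapping of both charge sectors with $dN/\ell^d$ ancillas and weight $O(\log\ell/\log\log\ell)$, in which each generator acts only on qubits within distance $O(\ell)$ of it.*

Without ancillas, a weaker lower bound holds beyond Pauli mappings.

**Theorem 4.** *For $d\ge2$, every unitary from the Fock space to $N$ qubits sends some generator to an operator acting on $\Omega(\sqrt{\log N})$ qubits.*

| Mapping ($d=2$) | Ancillas | Weight | Gauge conditions | Range |
|---|---|---|---|---|
| Ref. [1] | $N$ | $\le7$ | yes | $O(1)$ |
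| Compact [9] | $N/2$ | $3$ | yes | $O(1)$ |
| Hybrid+ [11] | $N/\ell^2$ | $O(\log\ell)$ | yes | $O(\ell)$ |
| Trees [3,12] | $0$ | $O(\log N)$ | no | unbounded |
| Theorem 1 | $<N/2$ | $\le12$ | no | unbounded |
| Theorem 2 | $0$ | $\Theta(\log N/\log\log N)$ | no | unbounded |
| Theorem 3 | $2N/\ell^2$ | $\Theta(\log\ell/\log\log\ell)$ | yes | $O(\ell)$ |

We first define the mapping on an arbitrary graph, then specialize to the ring and to the torus. After that we trade ancillas against weight and prove the lower bounds.

## II. Construction

Place one mode on each vertex of a graph. Choose partitions $\Pi_0,\dots,\Pi_T$ of the vertices into cells, where $\Pi_0$ consists of single sites and $\Pi_T$ has one cell. The partitions need not be nested.

A *junction of step $t$* is a cell of $\Pi_{t-1}$ or $\Pi_t$ that meets more than one cell of the other partition. The nonempty intersections are its *parts*. We require that every junction have at most three parts, and we order them. Junctions of different steps count as different, even if they are equal as sets.

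Let $e_t(x,y)$ be 1 if $x$ and $y$ share a cell of $\Pi_t$, and 0 otherwise. Let $s_t(x,y)$ count the junctions of step $t$ that contain $x$ and $y$ in different parts.

**Lemma 1.** *For $x\ne y$ and $0\le\tau\le T$,*
$$
\sum_{t=1}^{\tau}s_t(x,y)\equiv e_\tau(x,y)\pmod 2. \tag{1}
$$

*Proof.* If $x,y$ share a cell in exactly one of $\Pi_{t-1},\Pi_t$, that cell is the only junction of step $t$ containing both, and they lie in different parts. Otherwise $s_t=0$. Thus $s_t\equiv e_{t-1}+e_t$. The sum telescopes, and $e_0=0$. ∎

For $\tau=T$, the junctions form an odd cover of the complete graph by complete bipartite and tripartite graphs, in the sense of Ref. [17]. We use this cover to produce the fermionic signs.

Fix a threshold $\tau$. Call a junction *early* if its step is at most $\tau$, and *late* otherwise. Each site receives a data qubit and each late junction receives an ancilla.

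For an early junction $J$, let $B_J(x)$ be the union of the parts preceding the part that contains $x$, with $B_J(x)=\emptyset$ if $x\notin J$. Let $S_x$ be the symmetric difference of all the $B_J(x)$. Note that $x\notin S_x$.

For a late junction $J$, let $\sigma_J(x)$ be $X$, $Y$ or $Z$ on its ancilla according as $x$ lies in the first, second or third part. Set $\sigma_J(x)=I$ if $x\notin J$. Writing $Z(S)=\prod_{y\in S}Z_y$, we define
$$
\Gamma_x=X_x\,Z(S_x)\prod_{J\text{ late}}\sigma_J(x),\qquad
\bar\Gamma_x=Y_x\,Z(S_x)\prod_{J\text{ late}}\sigma_J(x). \tag{2}
$$

These operators are Hermitian, square to the identity, and obey $-i\Gamma_x\bar\Gamma_x=Z_x$. When operators at $x\ne y$ are exchanged, a junction contributes a minus sign exactly when it contains $x$ and $y$ in different parts. For an early junction, this is because exactly one of $y\in B_J(x)$ and $x\in B_J(y)$ then holds. For a late junction, it is because distinct Pauli matrices anticommute. By Lemma 1 the total sign is $-1$. The operators (2) therefore satisfy the Majorana relations on the entire qubit space.

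The intertwiner is explicit. For $x_1<\dots<x_p$ in any fixed ordering, and any ancilla state $|\phi\rangle$, put
$$
U\big(\gamma_{x_1}\cdots\gamma_{x_p}|\Omega)\otimes|\phi\rangle\big)
=\Gamma_{x_1}\cdots\Gamma_{x_p}\big(|0\cdots0\rangle\otimes|\phi\rangle\big), \tag{3}
$$
where $|\Omega)$ is the fermionic vacuum. On the right, the data qubits hold the occupation pattern and $|\phi\rangle$ is multiplied by a Pauli string. Hence $U$ is unitary. It sends $\gamma_x\otimes I$ to $\Gamma_x$ and $(-1)^{n_x}\otimes I$ to $Z_x$, and so $\bar\gamma_x\otimes I$ to $\bar\Gamma_x$.

The same $U$ thus maps both charge sectors, without a defect. A twisted boundary condition changes only coefficients of the Hamiltonian, so it needs no change of $U$. The qubit Hamiltonian has exactly the fermionic spectrum, with each level repeated $2^m$ times. Occupation basis states can be encoded as product states.

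To compute weights, call a junction *inactive* for a link $\{x,y\}$ if it contains neither site or contains both in the same part. Call it *active* otherwise. Inactive junctions cancel in the product:
$$
\Gamma_x\Gamma_y\ \propto\ X_xX_y\,Z(S_x\triangle S_y)\prod_{J\text{ late, active}}\sigma_J(x)\sigma_J(y). \tag{4}
$$
Here $S_x\triangle S_y$ is a symmetric difference of at most two parts from each active early junction. The other bilinears on the link differ from (4) by factors $Z_x$ and $Z_y$.

Attaching $X,Y,Z$ to three branches is the mechanism of ternary tree mappings [12], which correspond to nested partitions. In that case a link cut by a coarse partition is cut by all finer ones, and the weight is logarithmic. We avoid this by staggering the partitions.

## III. 1D construction

Consider a ring of length $L=2^K$. Let $P_0$ be its partition into sites. For $1\le k\le K$, let $P_k$ be its partition into the arcs
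$$
\big[\,2^{k-1}+i2^k,\ 2^{k-1}+(i+1)2^k\,\big)\bmod L. \tag{5}
$$
The last partition is the whole ring. We need three properties.

- **(a)** Every link is cut by $P_0$ and by at most one other $P_k$.
- **(b)** An arc of $P_{k+1}$ meets at most three arcs of $P_k$. An arc of $P_k$ meets at most two arcs of $P_{k+1}$.
- **(c)** No two adjacent arcs of $P_k$ are both split by $P_{k+1}$. For $k=0$ no arc is split.

For (a), the link $\{c-1,c\}$ is cut by $P_k$ with $k\ge1$ only if $c$ is an odd multiple of $2^{k-1}$, and this determines $k$. For $k\ge1$, the arcs of $P_k$ have length $2^k$ and are centred on the multiples of $2^k$, while $P_{k+1}$ cuts only at odd multiples of $2^k$. This gives (b) and (c), which are immediate for $k=0$.

For example, take $L=8$ and $\Pi_t=P_t$. With bars separating the parts, the junctions are:

| Step | Junctions |
|---|---|
| 1 | $(1\vert2)$, $(3\vert4)$, $(5\vert6)$, $(7\vert0)$ |
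| 2 | $(2\vert34\vert5)$, $(6\vert70\vert1)$, $(1\vert2)$, $(5\vert6)$ |
| 3 | $(2345\vert6701)$ |

Sites 1 and 2 lie in different parts of three junctions, and sites 2 and 3 of one. Both counts are odd, as Lemma 1 requires.

## IV. 2D construction

We treat the 2D torus together with its higher-dimensional versions, coarsening one axis at a time. Write $t=dk+\mu$ with $0\le k<K$ and $1\le\mu\le d$, and call this step $(k,\mu)$. Define
$$
\Pi_t=\underbrace{P_{k+1}\times\dots\times P_{k+1}}_{\mu}\times\underbrace{P_k\times\dots\times P_k}_{d-\mu}. \tag{6}
$$
Only axis $\mu$ changes in step $(k,\mu)$. By (b), every junction has at most three parts. We call it *fine* if it is a cell of $\Pi_{t-1}$ and *coarse* if it is a cell of $\Pi_t$.

Step $t$ has at most $N/2^t$ coarse junctions, since that is the number of cells of $\Pi_t$. By (c), it has at most $N/2^t$ fine ones. We take the threshold $\tau=d\kappa$ with $0\le\kappa\le K$. The number of ancillas is then
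$$
m<2N/2^{d\kappa},\qquad\text{and } m=0\text{ if }\kappa=K. \tag{7}
$$

**Lemma 2.** *Every link has at most $6d$ active junctions.*

*Proof.* Let the link point along axis $\nu$. A step has no active junction unless one of its two partitions cuts the link. Each endpoint lies in at most one coarse and one fine junction of a step, and there are no fine junctions when $k=0$. If $\mu=\nu$, property (c) allows at most one fine junction to contain an endpoint. The number of active junctions in step $(k,\mu)$ is therefore bounded as follows.

| Case | $k=0$ | $k\ge1$ |
|---|---|---|
| $\mu\ne\nu$, and the factor on axis $\nu$ cuts the link | 2 | 4 |
| $\mu=\nu$, and only $P_k$ cuts it | 1 | 2 |
| $\mu=\nu$, and only $P_{k+1}$ cuts it | – | 3 |
| $\mu=\nu$, and both cut it | 2 | – |

By (a), at most one $P_j$ with $j\ge1$ cuts the link. Among steps with $\mu\ne\nu$, the factor on axis $\nu$ is $P_0$ in the $\nu-1$ steps $(0,\mu<\nu)$. It is $P_j$ in the $d-1$ steps $(j-1,\mu>\nu)$ and $(j,\mu<\nu)$. If $j\ge2$, or if there is no such $j$, the total is at most
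$$
2(\nu-1)+1+3+4(d-1)+2\le6d.
$$
If $j=1$, it is at most
$$
2(\nu-1)+2+2(d-\nu)+4(\nu-1)+2\le6d-2.\qquad∎
$$

**Proof of Theorem 1.** With $\kappa=0$, all the $S_x$ are empty. Equations (4) and (7) give weight at most $6d+2$ with fewer than $2N$ ancillas.

For $d=2$, take $\kappa=1$, so that $m<N/2$. The cells of $\Pi_2$ are $2\times2$ squares. Label their sites 1, 2 in the first row and 3, 4 in the second, with rows along axis 1. Order the parts of early junctions by these labels. Then $S_x$ consists of the sites preceding $x$ in its square. There are three kinds of link.

- A link inside a square involves at most 3 data qubits. It is not cut by $P_1$, so it involves at most $3+4+2=9$ ancillas.
- A link between squares along axis 1 involves at most $4+3=7$ data qubits. It involves at most 2 ancillas, from step $(1,1)$.
- A link between squares along axis 2 involves at most $4+2=6$ data qubits. It involves at most $4+2=6$ ancillas, from steps $(1,1)$ and $(1,2)$.

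The weight is at most 12 in every case. ∎

## V. Trading ancillas for weight

Increasing $\kappa$ removes ancillas but enlarges the sets $S_x\triangle S_y$. These sets remain simple. Call a cube *dyadic* if it is a product of intervals $[i2^s,(i+1)2^s)$ with a common $s$.

A part of a junction of step $(k,\mu)$ is a product of arcs of $P_k$, arcs of $P_{k+1}$ and intersections of such arcs. Each factor is a union of at most four dyadic intervals of length $2^{\max\{k-1,0\}}$. By Lemma 2, it follows that
$$
S_x\triangle S_y\ \text{ is a symmetric difference of at most } 12d\cdot4^d \text{ dyadic cubes of side at most } 2^\kappa. \tag{8}
$$

We now recode the data qubits so that the parity of a dyadic cube is cheap to read. Storing partial parities is the idea of the Bravyi-Kitaev mapping [3], and the resulting balance between reading and updating is familiar from dynamic data structures [18]. Because (8) involves a bounded number of cubes, we can afford a tree with large branching.

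**Lemma 3.** *Let the sites be the leaves of a rooted forest of height $h$ whose internal nodes have between 2 and $\beta$ children. Identify each node with the set of sites below it. There is an invertible $\mathbb F_2$-linear map from the occupations to $N$ stored bits such that:*

1. *changing one occupation changes at most $h+1$ stored bits;*
2. *the parity of a single site, or of any union of children of one node, is a sum of fewer than $4\beta$ stored bits.*

*Proof.* Order the children of every node. Let $f(C)$ be the leaf reached from $C$ by always taking the first child, and set
$$
\pi(C)=\sum_{x\in C\setminus\{f(C)\}}n_x .
$$
This vanishes if $C$ is a leaf.

An internal node $C$ with children $C_1,\dots,C_b$ *marks* the site $f(C_2)$. For $i\ge2$, the largest node whose first leaf is $f(C_i)$ is $C_i$ itself. Different nodes therefore mark different sites, and $f(C_i)$ is unmarked for $i\ge3$.

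At the site marked by $C$, store $\pi(C)$. At an unmarked site $x$, store $n_x$. The occupation $n_x$ can enter only the bits of the ancestors of $x$ and the bit at $x$, which proves the first claim.

Modulo 2 we have
$$
n_{f(C_2)}=\pi(C)+\sum_{i=1}^b\pi(C_i)+\sum_{i=3}^b n_{f(C_i)}. \tag{9}
$$
Every occupation is thus a sum of at most $2\beta-1$ stored bits, so the map is invertible.

The parity of $C_i$ is $\pi(C_i)+n_{f(C_i)}$. In a sum of these over any set of children, every term except $n_{f(C_1)}$ is a combination of the at most $2\beta-1$ stored bits in (9). That remaining term needs at most $2\beta-1$ more. ∎

Let $V$ be the corresponding permutation of the computational basis, which is a CNOT circuit. Conjugation by $V$ sends $X_x$ to a product of at most $h+1$ operators $X$. For a set $S$ as in the second claim, it sends $Z(S)$ to a product of fewer than $4\beta$ operators $Z$.

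**Proof of the upper bound in Theorem 2.** First let $L=2^K$. For an integer $a\ge1$, use the forest of dyadic cubes with sides $2^{\min\{ia,\kappa\}}$, $i=0,\dots,h$. Here $h=\lceil\kappa/a\rceil$, and we may take $\beta=2^{ad}$. Every dyadic cube of side at most $2^\kappa$ is a union of children of one node. By (4), (8) and Lemma 2, the gauge-free mapping $VU$ has weight
$$
w\le2(h+1)+4\beta\,(12d\cdot4^d+2)+6d. \tag{10}
$$

For large $\kappa$, choose $a=\lfloor d^{-1}\log_2(\kappa/\log_2^2\kappa)\rfloor$. Then $\beta\le\kappa/\log_2^2\kappa$ and $a=(1-o(1))d^{-1}\log_2\kappa$, so
$$
w\le(2+o(1))\frac{d\kappa}{\log_2\kappa}. \tag{11}
$$
Given a budget of $m$ ancillas, take the least $\kappa$ with $2^{d\kappa}\ge2r$, or $\kappa=K$ if that is smaller. By (7), fewer than $m+1$ ancillas are used. Since $d\kappa=\log_2r+O(d)$, Eq. (11) is the claimed bound.

For general $L$, fold each axis by sending $j$ to $2j$ if $j<L/2$, and to $2(L-1-j)+1$ otherwise. This maps the torus bijectively to an open box, with neighbours at distance at most 2. Place the box in a torus of side $2^K$, where $L\le2^K<2L$. Delete the unused sites from all cells and cubes, and contract forest nodes that are left with one child.

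Lemmas 1 and 3 still apply. Every remaining junction is the restriction of an original one, and likewise for active junctions, so (10) holds on the links of the box. A bilinear on an original link is a product of at most two bilinears on links of the box, so the weight at most doubles. Increasing $\kappa$ by at most one restores the ancilla budget. ∎

**Proof of Theorem 3.** As in Ref. [11], we use a gauge theory only between large cells. Let $\ell=2^\kappa$ and keep only the early steps. These involve just $P_0,\dots,P_\kappa$, so it suffices that $\ell$ divide $L$.

The cells of $\Pi_{d\kappa}$ form a coarse torus. Give each cell $c$ an auxiliary fermionic mode, and let $\eta_c$ be one of its Majorana operators. If $c(x)$ is the cell containing $x$, set
$$
\Gamma_x=X_xZ(S_x)\otimes\eta_{c(x)},\qquad\bar\Gamma_x=Y_xZ(S_x)\otimes\eta_{c(x)}.
$$
For $x\ne y$, Lemma 1 shows that the qubit factors anticommute exactly when $c(x)=c(y)$. The auxiliary factors anticommute exactly when $c(x)\ne c(y)$. The Majorana relations therefore hold.

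The auxiliary factor of a bilinear on a link is either the identity or, up to a phase, a link operator of the coarse torus. On a connected graph of maximum degree $\Delta$, the mapping of Ref. [1] represents the even fermionic sector with one qubit per edge. Each link operator acts on at most $2\Delta-1$ qubits, on edges incident to its endpoints. We apply this to the auxiliary modes, using $dN/\ell^d$ qubits and adding at most $4d-1$ to the weight.

Finally, apply $V$. The weight bound (11) is unchanged. Every cube in (8) lies within distance $O(\ell)$ of the link, and $V$ acts inside cubes of side $\ell$, so the range is $O(\ell)$. The gauge conditions do not involve the data qubits, so both values of the physical parity occur with equal multiplicity. ∎

## VI. Lower bounds

We first show that a patch without gauge conditions forces some qubit to take part in many terms. The argument uses three strings meeting at a point, as in Refs. [16,19], but assumes nothing about the positions of the qubits.

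**Lemma 4.** *Let every link of an $\ell\times\ell$ patch of sites carry a Hermitian unitary on qubits. Suppose that two of these anticommute if their links share exactly one site and commute otherwise, and that their product around each plaquette is a scalar. If each acts on at most $w$ qubits, and each qubit is acted on by at most $D$ of them, where $D\ge2$, then $\ell<wD^2$.*

*Proof.* Otherwise, pass to a smaller patch with $\ell=wD^2$. Plaquettes generate all cycles of the patch. The product $O_{xy}$ along a path from $x$ to $y$ is therefore independent of the path, up to a phase. For distinct $x,y,z$, the operators $O_{xy}$ and $O_{yz}$ anticommute, and their product is proportional to $O_{xz}$.

Fix a qubit $q$. Call a row or column *clean* if none of the link operators along it acts on $q$. At most $D<\ell$ rows and columns in total are not clean. There is thus a clean row and a clean column, and the union of all clean rows and columns is connected. Let $A_q$ be the set of sites outside this union. Then $|A_q|\le D^2/4$, and $O_{xy}$ acts trivially on $q$ whenever $x,y\notin A_q$.

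Put $Q_x=\{q:x\in A_q\}$, so that $O_{xy}$ is supported in $Q_x\cup Q_y$. Each qubit of $Q_x$ is acted on by a link in the row of $x$, so $|Q_x|\le w(\ell-1)$. The number of sites $y$ with $y=x$ or $Q_y\cap Q_x\ne\emptyset$ is therefore at most
$$
1+w(\ell-1)D^2/4\le\ell^2/4 .
$$
Choosing one site at a time, we find distinct $x,y,z$ with $Q_x,Q_y,Q_z$ pairwise disjoint.

The supports of $O_{xy}$ and $O_{yz}$ overlap only inside $Q_y$. Hence
$$
\operatorname{Tr}_{Q_y}(O_{xy}O_{yz})=\operatorname{Tr}_{Q_y}(O_{yz}O_{xy}),
$$
and anticommutation makes both sides vanish. But $O_{xy}O_{yz}\propto O_{xz}$ is a unitary acting trivially on $Q_y$, so its partial trace is nonzero. This is a contradiction. ∎

In particular, any gauge-free mapping of bounded weight in $d\ge2$ has a qubit that takes part in $\Omega(\sqrt L)$ terms. The unbounded connectivity in Theorem 1 cannot be avoided.

For a general mapping, we next control how many terms share a qubit, by an argument of sunflower type [20]. We use the fact that each generator anticommutes with at most $4d$ others.

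**Lemma 5.** *Suppose there is a Pauli mapping of weight $w$ on $n$ qubits. Then there are Pauli strings $O_g$ on $n$ qubits, of weight at most $w$ and with the commutation relations of the generators $g$, such that each qubit is acted on by at most*
$$
D=12d\,(2w)^{w-1} \tag{12}
$$
*of them.*

*Proof.* Two Pauli strings either commute or anticommute, so commutation relations that hold on a nonzero invariant subspace hold everywhere. Among all families with these relations and weight at most $w$, choose one of least total weight.

Let $C$ be the restriction of some $O_g$ to a nonempty subset of its support. Then $C$ anticommutes with some $O_h$. Otherwise, deleting $C$ from $O_g$ would preserve all the relations and lower the total weight.

Let $F(C)$ be the set of generators whose strings agree with $C$ on the support of $C$. At most $4d$ members of $F(C)$ anticommute with $h$. The string of any other member must anticommute with $O_h$ on some qubit outside the support of $C$. There are at most $w-1$ choices for that qubit and two for the Pauli matrix on it.

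If $F_j$ is the largest size of $F(C)$ over strings $C$ of weight $j$, we obtain
$$
F_j\le4d+2(w-1)F_{j+1},\qquad F_{w+1}=0 .
$$
Thus $F_1\le4d(2w-1)^{w-1}$. Each qubit is acted on by at most $3F_1$ strings. ∎

**Proof of the lower bound in Theorem 2.** Take the strings of Lemma 5 on $N+m$ qubits. Up to phases they are vectors in the symplectic space $\mathbb F_2^{2(N+m)}$. Let $W$ be their span and $\rho=\dim(W\cap W^\perp)$.

Viewed as pairs of Majorana operators, the generators span all even subsets of a set of size $2N$. Their commutation form is $|A\cap B|\bmod2$, whose radical is spanned by the full set. Its rank is therefore $2N-2$, and $\dim W=2N-2+\rho$. Since $\rho\le\dim W^\perp=2(N+m)-\dim W$, we get
$$
\rho\le m+1. \tag{13}
$$

The product of the strings around a plaquette commutes with every $O_g$, so it lies in $W\cap W^\perp$. A space of dimension $\rho$ has $\rho$ coordinates that determine each of its vectors. There is thus a set of at most $m+1$ qubits on which every nonscalar plaquette product acts nontrivially.

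Consider plaquettes parallel to the first two axes. Each link borders at most two of them, so at most $2D(m+1)$ have a nonscalar product.

Put $\ell=wD^2$. If $\ell>L$, then $r\le N<\ell^d$. Otherwise the torus contains at least
$$
\lfloor L/\ell\rfloor^2L^{d-2}\ge N/(4\ell^2)
$$
disjoint $\ell\times\ell$ patches parallel to these axes. (A similar count over patches bounds the entanglement of states with emergent fermions in Ref. [21].) By Lemma 4, each patch contains a nonscalar plaquette, so $N/(4\ell^2)\le2D(m+1)$. In both cases,
$$
r\le\max\{8w^2D^5,\ (wD^2)^d\}. \tag{14}
$$
This forces $w\to\infty$ as $r\to\infty$. By (12), $\log D=(1+o(1))\,w\log w$. Hence $\log r\le(\max\{5,2d\}+o(1))\,w\log w$, which gives the stated bound. ∎

**Proof of Theorem 4.** Let the images $O_g$ of the generators act on at most $w$ qubits each. Their commutant is spanned by the identity and the image of the total parity.

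If the parity acts on at most $w$ qubits, a unitary on its support turns it into $Z$ on one qubit, because it is a traceless Hermitian involution. This at most doubles $w$. Restricting to $Z=+1$ then gives an irreducible representation on $N-1$ qubits. In either case we may assume that an operator on at most $w$ qubits which commutes with all the $O_g$ is a scalar.

Fix a set $Q$ of qubits with $1\le|Q|\le w$. The operators on $Q$ form a space of dimension at most $4^w$. Imposing one independent commutation constraint at a time, we find a set $H$ of at most $4^w$ generators such that only scalars on $Q$ commute with all $O_h$, $h\in H$.

Suppose the support of $O_g$ contains $Q$. Write $O_g=\sum_i a_i\otimes b_i$, with the $a_i$ on $Q$ and the $b_i$ linearly independent operators on the rest of the support. If $O_g$ commutes with $O_h$ and their supports overlap only inside $Q$, every $a_i$ commutes with $O_h$. This cannot hold for all $h\in H$, since $O_g$ would then act trivially on $Q$.

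So either $g$ anticommutes with a member of $H$, or $O_g$ acts on one of the at most $w4^w$ qubits outside $Q$ that are used by $H$. Let $F_j$ now be the largest number of generators whose supports contain a given set of $j$ qubits. Then
$$
F_j\le4d\,4^w+w4^wF_{j+1},\qquad F_{w+1}=0,
$$
and so $F_1\le2^{O(w^2)}$.

All plaquette products are scalars, so Lemma 4 applies to an $L\times L$ patch. It gives $L\le2^{O(w^2)}$, that is, $w=\Omega(\sqrt{\log N})$. ∎

## VII. Conclusion

Bounded Pauli weight on the torus does not require gauge conditions. With staggered partitions, one unitary maps all boundary conditions and charge sectors to an unconstrained qubit system. For Pauli mappings, bounded weight does require a number of ancillas proportional to $N$, and the optimal weight for every smaller number is now known up to a constant factor.

These results bear on the ungauging conjecture of Ref. [1]. If locality means bounded weight, the operator algebra of that gauge theory can be realized on qubits alone, with no constraints. If each qubit must also take part in boundedly many terms, Lemma 4 rules this out. We make no claim about other formulations of the conjecture in terms of tensor networks.

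The constant multiplying $\beta$ in (10) is large, so the gain over logarithmic weight is asymptotic, and we do not claim it at small sizes. The leading constant in Theorem 2 remains open, as does the question of whether non-Pauli mappings can close the gap to Theorem 4.

## References

[1] O. O'Brien, L. Lootens and F. Verstraete, *Local Jordan-Wigner transformations on the torus*, arXiv:2404.07727.

[2] P. Jordan and E. Wigner, Z. Phys. **47**, 631 (1928).

[3] S. Bravyi and A. Kitaev, Ann. Phys. **298**, 210 (2002).

[4] F. Verstraete and J. I. Cirac, J. Stat. Mech. P09012 (2005).

[5] R. C. Ball, Phys. Rev. Lett. **95**, 176407 (2005).

[6] Y.-A. Chen, A. Kapustin and Đ. Radičević, Ann. Phys. **393**, 234 (2018).

[7] S. K. Shukla, T. D. Ellison and L. Fidkowski, Phys. Rev. B **101**, 155105 (2020).

[8] R. W. Chien et al., *Putting fermions onto a digital quantum computer*, arXiv:2602.07151.

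[9] C. Derby, J. Klassen, J. Bausch and T. Cubitt, Phys. Rev. B **104**, 035118 (2021).

[10] Y.-A. Chen and Y. Xu, PRX Quantum **4**, 010326 (2023).

[11] O. O'Brien and S. Strelchuk, Phys. Rev. B **109**, 115149 (2024).

[12] Z. Jiang, A. Kalev, W. Mruczkiewicz and H. Neven, Quantum **4**, 276 (2020).

[13] M. Chiew, C. Ibrahim, I. Safro and S. Strelchuk, *Optimal fermion-qubit mappings via quadratic assignment*, arXiv:2504.21636.

[14] M. Crichigno and S. Flammia, *Automating quantum circuit optimization with AI agents*, arXiv:2610.31352.

[15] G. Aigner, B. Klaver, M. Lanthaler and W. Lechner, *Fermion lattices can be simulated by same-size qubit lattices with O(1) interaction overhead*, arXiv:2605.12600.

[16] T. Guaita, *On the locality of qubit encodings of local fermionic modes*, arXiv:2401.10077.

[17] C. Buchanan, A. Clifton, E. Culver, J. Nie, J. O'Neill, P. Rombach and M. Yin, *Odd covers of graphs*, arXiv:2202.09822.

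[18] M. L. Fredman and M. E. Saks, *The cell probe complexity of dynamic data structures*, Proc. 21st ACM STOC, 345 (1989).

[19] M. Levin and X.-G. Wen, Phys. Rev. B **67**, 245316 (2003).

[20] P. Erdős and R. Rado, J. London Math. Soc. **35**, 85 (1960).

[21] Z. Li, D. Lee and B. Yoshida, *How much entanglement is needed for topological codes and mixed states with anomalous symmetry?*, arXiv:2405.07970.
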